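\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mt}{\widetilde{m}}

\begin{document}

\title{Goldstini as the source of a gamma-ray line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An uneaten goldstino has been proposed as leptophilic dark matter that decays through
dimension-8 operators into a gravitino and a lepton pair. The accompanying gamma-ray line has been
estimated at $\alpha/4\pi$ of the leptonic rate. We show that the leptonic coupling induces a
kinetic mixing of the goldstino with the bino, and with it a two-body decay through an operator of
lower dimension. We compute the full one-loop amplitude in supergravity, for all gravitino
helicities and arbitrary sfermion and bino masses, at leading order in the electroweak scale. For
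$m_\zeta=2m_{3/2}$ and a single heavy slepton, the ratio of the line to the leptonic rate is
$0.10\,|\beta|^2(m_{\tilde\ell}/m_\zeta)^4[\ln(\Lambda^2/m_{\tilde\ell}^2)+1]^2$, where $\Lambda$
is the messenger scale and $|\beta|>1/2$ for any bino mass and phase. The two-body decays then
dominate. We find the hypercharge sum rule under which the amplitude vanishes identically. Even with
equal couplings to both lepton chiralities, an explanation of the positron excess requires the
squared masses of heavy sleptons to agree to within about $m_\zeta^2$. We also find that treating
the gravitino as a spin-1/2 field overestimates the three-body width by a factor of 3.2.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Dark matter must outlive the universe, but it need not be stable. A TeV-scale particle with a
lifetime of $10^{26}$--$10^{27}$ seconds could supply the excess of cosmic positrons seen by PAMELA
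and AMS-02~\cite{positrons}. Searches for gamma-ray lines reach lifetimes at least a hundred times
longer. The viability of a decaying dark matter model can therefore depend on a channel with a
branching fraction of one percent.

A natural candidate appears when supersymmetry (SUSY) is broken in several sequestered sectors. The
gravitino absorbs one combination of the goldstini, and the others obtain the mass
$2m_{3/2}$~\cite{CNT}. Cheng, Huang, Low and Menon~\cite{CHLM} pointed out that an uneaten goldstino
$\zeta$ can couple mainly to leptons. They derived the dimension-8 operators for its decay into the
gravitino and a lepton pair, representing the gravitino by its spin-1/2 component, and fitted the
resulting soft spectrum to the positron data. Three-body decays of this kind were later confronted
with gamma-ray and AMS-02 data~\cite{CHLS,AMSfit}. Ref.~\cite{AMSfit} estimated the loop-induced line
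at $\alpha/4\pi$ of the three-body rate and concluded that the line limits are satisfied. This
estimate follows the calculation of Garny, Ibarra, Tran and Weniger~\cite{Garny}, who found
$3\alpha/8\pi$ for decays into a light spin-1/2 fermion with chiral Yukawa couplings.

Single-photon couplings of goldstini have been considered in other settings. With one SUSY-breaking
sector, the coupling that a Fayet--Iliopoulos term appears to induce is known to
cancel~\cite{LutyPonton}. With several sectors, a pseudo-goldstino can emit a photon through
tree-level mixing with the neutralinos~\cite{BRT,Ferretti}. That mixing needs electroweak symmetry
breaking and a coupling to the gauginos or Higgs fields, so it is absent for a leptophilic goldstino.
Loops with an external spin-3/2 field have been computed for $R$-parity violating gravitino
decay~\cite{Lola}. To our knowledge the radiative decay of a goldstino has not been calculated.

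In this paper we calculate it, and find that the estimate $\alpha/4\pi$ fails parametrically. The
goldstino enters the matter Lagrangian as the gaugino of a composite $U(1)$ vector superfield, so
lepton--slepton loops mix it kinetically with the bino. The single-sector cancellation does not occur
when the bino mass comes from a different sector, as it does in the leptophilic model. The two-body
amplitude then lacks the factor $1/m_{\tilde\ell}^2$ that suppresses the three-body amplitude, and it
is in general enhanced by a large logarithm.

In Sec.~\ref{sect:eff} we obtain the goldstino and gravitino interactions. In Sec.~\ref{sect:decay}
we derive the three-body and two-body widths, a lower bound on the line amplitude, and the condition
for it to vanish. Section~\ref{sect:pheno} contains the consequences for indirect detection,
colliders and the relic density, and Sec.~\ref{sect:concl} our conclusions. The loop integrals are
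evaluated in the Appendix. We use the metric $(+,-,-,-)$ and the abbreviations
\be
M=m_\zeta\ ,\qquad m=m_{3/2}\ ,\qquad x=m/M\ .
\ee

\section{Effective interactions of goldstini in supergravity}
\label{sect:eff}

We take the model of Ref.~\cite{CHLM}, with any number of sectors, and couple it to supergravity in
the sequestered form of Ref.~\cite{CNT}. Each goldstino $\eta_i$ resides in a superfield with
$X_i^2=0$~\cite{KS}. With the conformal compensator $C=1+\theta^2m$,
\begin{align}
{\cal L}={}&\int d^4\theta\,C^\dagger C\Big[-3M_P^2+\sum_iX_i^\dagger X_i
+\sum_a\Big(1-\sum_i\frac{\mt_{a,i}^2}{f_i^2}X_i^\dagger X_i\Big)Q_a^\dagger e^{2e_aV}Q_a\Big]
\nonumber\\
&+\Big\{\int d^2\theta\,\Big[C^3\Big(W_0+\sum_if_iX_i\Big)
+\frac14\Big(1+\sum_i\frac{2M_{1,i}}{f_i}X_i\Big)W^\alpha W_\alpha\Big]+{\rm h.c.}\Big\}\ .
\label{eq:model}
\end{align}
Here $M_P$ is the reduced Planck mass, the $f_i$ are positive, and
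$f^2\equiv\sum_if_i^2=3m^2M_P^2$. Only the hypercharge multiplet $V=(B_\mu,\lambda,D)$ is displayed.
The matter multiplet $Q_a=(\phi_a,\chi_a)$ has charge $e_a=g'Y_a$ and scalar mass
$\mt_a^2=\sum_i\mt_{a,i}^2$, and the bino mass is $M_1=\sum_iM_{1,i}$.

In unitary gauge $\eta_i=v_i\zeta+\cdots$, where $v_i$ is a real unit vector with $\sum_iv_if_i=0$.
The couplings of $\zeta$ to matter and to the bino are governed by
\be
y_a=\sum_i v_i\frac{\mt_{a,i}^2}{f_i}\ ,\qquad \omega=\sum_iv_i\frac{M_{1,i}}{f_i}\ .
\ee
For two sectors with $f_1\gg f_2$ one has $y_a\approx\mt_{a,2}^2/f_2$.

As in the leptophilic scenario, we suppose that the second sector contributes neither to the gaugino
masses nor to the Higgs soft terms. The effects of $\omega$ and of the Higgs couplings are then of
relative order $f_2^2/f_1^2$, and we drop them except in one check below. We neglect the standard
model Yukawa couplings and work at leading order in the electroweak scale, taken to be small compared
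with $M$ and with the mass gaps to the superpartners. Since $\zeta$ is the dark matter, $\mt_a>M$ and
$|M_1|>M$. The phase of $M_1$ is arbitrary. Equation~(\ref{eq:model}) gives $x=1/2$. Because this
relation can be corrected~\cite{masscorr}, we keep $0<x<1$ general, with $y_a$ real.

An on-shell gravitino satisfies $\gamma^\mu\psi_\mu=\partial^\mu\psi_\mu=0$. Its standard coupling to
the supercurrent~\cite{Moroi} and the terms linear in $\zeta$ then reduce to
\begin{align}
{\cal L}_{\rm int}&=\sum_a\Big[\frac{\sqrt2}{M_P}\,\bar\psi^\mu P_L\chi_a\,(D_\mu\phi_a)^*
-\bar N_aP_L\chi_a\,\phi_a^*+{\rm h.c.}\Big]
-\frac1{M_P}\,\bar\psi_\mu\gamma_\nu\gamma_5\lambda\,B^{\mu\nu}\ ,
\label{eq:Lint}\\
N_a&=\sqrt2\,e_a\lambda+y_a\zeta\ ,
\label{eq:N}
\end{align}
with $D_\mu=\partial_\mu+ie_aB_\mu$. The contact vertex $\psi\zeta\phi^*\phi$ is proportional to
$\gamma^\mu\psi_\mu$ and drops out.

The relative phases in Eq.~(\ref{eq:Lint}) matter. The gravitino transforms as
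$\delta\psi_\mu\propto(\partial_\mu+\frac i2m\gamma_\mu)\varepsilon$, and each $\eta_i$ shifts by a
real multiple of $\varepsilon$. The goldstino kinetic operator is the $\gamma$-trace of this
variation, $i\slashed\partial-2m$. The goldstino Yukawa coupling is the divergence of the
supercurrent, so it is real when the gravitino vertex is. Hence $M$ and $m$ are both positive in the
basis of Eq.~(\ref{eq:Lint}). The sign of the last vertex is derived in the Appendix.

The combination~(\ref{eq:N}) has a simple origin. A soft mass can be regarded as the $D$-term of a
background $U(1)$~\cite{AGLR}. To the order we need, $Q_a$ couples to the vector superfield
\be
{\cal V}_a=e_aV-\sum_i\frac{\mt_{a,i}^2}{2f_i^2}X_i^\dagger X_i\ ,
\ee
whose gaugino is $N_a/\sqrt2$. A loop of $Q_a$ generates a kinetic term for the field strength
${\cal W}_a$ of ${\cal V}_a$,
\be
\frac1{32\pi^2}\int d^2\theta\,\ln\frac{\Lambda C}{\mu}\ {\cal W}_a^\alpha{\cal W}_{a\alpha}+{\rm h.c.}\ ,
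\label{eq:WW}
\ee
where the cutoff $\Lambda$ is the messenger scale. The cross term is a kinetic mixing of the kind
familiar from hidden photons and photini~\cite{mixing}, with $\zeta$ in the role of the hidden
gaugino.

This has two consequences. First, the theory requires a kinetic-mixing counterterm with a real
coefficient $c$. It replaces $\lambda$ by $\lambda+c\,\zeta$ in the bino kinetic term and in the last
vertex of Eq.~(\ref{eq:Lint}), but not in the bino mass term. Second, the compensator in
Eq.~(\ref{eq:WW}) gives $N_a$ the usual anomaly-mediated gaugino mass~\cite{AMSB},
\be
{\cal L}_{\rm anom}=\frac{m}{64\pi^2}\sum_a\bar N_aN_a\ .
\label{eq:anom}
\ee
This contains a $\zeta$--$\lambda$ mass mixing. Because $m\sim M$, it is as large as the finite parts
of the Feynman diagrams and must be kept.

\section{Decays of the goldstino dark matter}
\label{sect:decay}

We begin with the tree-level decay $\zeta(p)\to\psi(k)\,\chi_a(p_1)\,\bar\chi_a(p_2)$. Its two
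sfermion-exchange diagrams have the same form as those in three-body transitions between a neutralino
and a gravitino~\cite{threebody}. Let $s=(p_1+p_2)^2$, $s_i=(k+p_i)^2$, $t_i=s_i-m^2$ and
$d_i=\mt_a^2-s_i$. If the gravitino were a spin-1/2 Majorana fermion with unit Yukawa coupling, the
spin sum would be the standard expression
\be
y_a^2\Big[\frac{(M^2-s_1)t_1}{d_1^2}+\frac{(M^2-s_2)t_2}{d_2^2}+\frac{2Mms}{d_1d_2}\Big]\ .
\ee
The vertex in Eq.~(\ref{eq:Lint}) replaces $\bar u(k)$ by $\sqrt2\,\bar u^\mu p_{i\mu}/M_P$ in the
$i$th diagram, up to a common phase.

In the gravitino rest frame $\sum u^ju^{l\dagger}=2m(\delta^{jl}-\sigma^j\sigma^l/3)$. The two
fermions have opposite helicities and energies $E_i=t_i/2m$, and their opening angle obeys
$1-\cos\vartheta=2m^2s/t_1t_2$. The squared terms are therefore multiplied by
$4E_i^2/3M_P^2=t_i^2/f^2$, and the interference by
$2E_1E_2(\cos\vartheta+\frac13)/M_P^2=(2t_1t_2-3m^2s)/f^2$. Thus
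\be
\sum|{\cal A}|^2=\frac{y_a^2}{f^2}\Big[\frac{(M^2-s_1)t_1^3}{d_1^2}+\frac{(M^2-s_2)t_2^3}{d_2^2}
+\frac{2Mms\,(2t_1t_2-3m^2s)}{d_1d_2}\Big]\ ,
\label{eq:dalitz}
\ee
and $d\Gamma=\sum|{\cal A}|^2\,ds_1\,ds/(512\pi^3M^3)$.

Put $r=x^2$ and $u=s_1/M^2\in[r,1]$, so that $0\le s/M^2\le(1-u)(u-r)/u$. For $\mt_a\gg M$ we obtain
\begin{align}
\Gamma_a&=\frac{y_a^2\,M^9}{15360\pi^3f^2\,\mt_a^4}\,F(x)\ ,\label{eq:G3}\\
F(x)&=60\int_r^1\!du\,\frac{(1-u)^2(u-r)^4}{u}+20x\int_r^1\!du\,\frac{(1-u)^3(u-r)^4}{u^3}\nonumber\\
&=1-8r+30r^2-80r^3+35r^4+24r^5-2r^6-60r^4\ln r\nonumber\\
&\quad+x\big[1-20r-220r^2+80r^3+155r^4+4r^5-60r^2(2+4r+r^2)\ln r\big]\ .
\label{eq:F}
\end{align}
This gives $F(0)=1$ and $F(1/2)=0.1246$. The corresponding function in Ref.~\cite{CHLM} takes the
values $2$ and $0.80$. A factor of two is an overall normalization, ours being per Weyl fermion and
averaged over the spin of $\zeta$. With that factor removed, the spin-1/2 treatment is too large by a
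factor of 3.2 at $M=2m$.

We will also need a bound valid for every $\mt_a>M$. Using $d_i\ge\mt_a^2(1-s_i/M^2)$ and
$|{\cal A}_1+{\cal A}_2|^2\le2|{\cal A}_1|^2+2|{\cal A}_2|^2$, the exact width at $x=1/2$ is at most
Eq.~(\ref{eq:G3}) with $F$ replaced by
\be
120\int_{1/4}^1\frac{du}{u}\Big(u-\frac14\Big)^4<6.63\ .
\label{eq:Fmax}
\ee

We now turn to the two-body decay. Since $\zeta$ and $\psi$ are gauge singlets, the only gauge boson
that can be emitted is $B_\mu$. At order $g'y_a/(16\pi^2M_P)$ there are two classes of diagrams. In
the first, all three external lines attach to a $\chi_a$--$\phi_a$ loop. In the second, $\zeta$ turns
into a virtual bino, through the loop or through Eq.~(\ref{eq:anom}), and the bino decays by the last
vertex in Eq.~(\ref{eq:Lint}). A spin-1/2 line cannot mix into an on-shell gravitino, and internal
goldstini or supergravity fields cost further powers of $1/f_i$ or $1/M_P$.

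The calculation in the Appendix gives
\begin{align}
\Gamma_\gamma\equiv\Gamma(\zeta\to\psi\gamma)&=\frac{\cos^2\theta_W\,M^5}{16\pi f^2}\,(1-x^2)^3
\Big(|\Theta_{1/2}|^2+3x^2|\Theta_{3/2}|^2\Big)\ ,\label{eq:G2}\\
\Theta_j&=U_j+\frac{M(M_1^*+M)}{|M_1|^2-M^2}\,U_0\ ,\label{eq:Theta}
\end{align}
and $\Gamma(\zeta\to\psi Z)=\tan^2\theta_W\,\Gamma_\gamma$. The label $j=1/2,\,3/2$ is the modulus of
the gravitino helicity, and the term in $U_0$ is the bino exchange. For $j=0,1/2,3/2$,
\be
U_j=c+\sum_a\kappa_a\,\Phi_j(\ell_a,\rho_a)\ ,\qquad
\kappa_a=\frac{\sqrt2\,g'Y_ay_a}{32\pi^2}\ ,\qquad
\ell_a=\ln\frac{\Lambda^2}{\mt_a^2}\ ,\qquad\rho_a=\frac{M^2}{\mt_a^2}\ ,
\label{eq:U}
\ee
where $c$ is minimally subtracted at the scale $\Lambda$. The loop functions are
\begin{align}
\Phi_0&=\ell+\frac12+x+2\sum_{n\ge1}\frac{g_n\rho^n}{n}\ ,\nonumber\\
\Phi_{3/2}&=\Phi_0+\frac12-x+2\sum_{n\ge1}g_n\rho^n\big[I_n-x(1-x)I_{n-1}\big]\ ,\label{eq:Phi}\\
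\Phi_{1/2}&=\Phi_{3/2}+2(1+x)\sum_{n\ge1}n\,g_n\rho^n\big[I_n-xI_{n-1}\big]\ ,\nonumber
\end{align}
with
\be
g_n=\frac1{(n+1)(n+2)}\ ,\qquad I_n=\int_0^1dw\,w\,\big[x^2+w(1-x^2)\big]^n\ .
\label{eq:In}
\ee
The series converge throughout the physical range $\rho<1$.

For $M=2m$ and heavy sfermions the three loop functions coincide, and
\be
\Theta_{1/2}=\Theta_{3/2}=\beta\,U\ ,\qquad U=c+\sum_a\kappa_a(\ell_a+1)\ ,\qquad
\beta=\frac{M_1^*(M_1+M)}{|M_1|^2-M^2}\ .
\label{eq:heavy}
\ee
For real $M_1$, $\beta=M_1/(M_1-M)$. In general $|\beta|\ge|M_1|/(|M_1|+M)>1/2$. At fixed $y_a$ the
amplitude thus survives when both the sfermions and the bino are made heavy. For the longitudinal
gravitino $\widetilde G_L$ it corresponds to the operator
$(\Theta/f)\,\partial_\mu\overline{\widetilde G}_L\gamma_\nu\gamma_5\zeta\,B^{\mu\nu}$, which has
dimension 6.

The Appendix verifies gauge invariance to all orders in $\rho$. Three further checks test the signs
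and the finite constants.

(i) The triangle diagrams and the self-energy have the same coefficient of $\ell$. The single
supersymmetric counterterm $c$ therefore removes both divergences.

(ii) Suppose that all soft terms come from one sector, with scale $f_2$, and set $c=0$. The scalar
loops induce
\be
D=\sum_ae_a\langle|\phi_a|^2\rangle=-\sum_a\frac{e_a\mt_a^2}{16\pi^2}(\ell_a+1)\ ,
\ee
in the convention in which $e_aD$ adds to $\mt_a^2$. The combination of fermions that does not shift
under SUSY is $\lambda-D\eta_2/\sqrt2f_2$. Local SUSY allows only this combination in the last vertex
of Eq.~(\ref{eq:Lint}). It equals $\lambda+U\zeta$, so the triangle diagrams satisfy the Ward
identity, including the constant in $\ell+1$. That constant is the only gauge-invariant local term by
which a regulator could change their value.

In this case $\omega\neq0$, and the bino mass term also contains $\lambda+U\zeta$. For $M=2m$ and
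heavy sfermions the second term of Eq.~(\ref{eq:Theta}) is then replaced by $-U$, as shown below
Eq.~(\ref{eq:b}). The amplitude cancels, in accord with Ref.~\cite{LutyPonton}. The cancellation
would fail without Eq.~(\ref{eq:anom}).

(iii) For $x\to0$ the gravitino may be replaced by a goldstino with the non-derivative couplings
$\mt_a^2/f$ and $M_1/f$. For real $M_1$, bino exchange in that description gives $U_0M_1/(M_1-M)$.
The remainder of Eq.~(\ref{eq:Theta}) is $U_{1/2}-U_0$, which tends to $\kappa_a/2$ for one heavy
multiplet. It must equal the finite spin-1/2 triangle. By itself it would give the width
$e_a^2y_a^2M^5/(2^{15}\pi^5f^2)$ into $\psi B$. This agrees with Eq.~(2.20) of Ref.~\cite{Garny} for
Yukawa couplings $y_a$ and $\mt_a^2/f$.

The series~(\ref{eq:Phi}) also yield statements that hold for all masses. By the Cauchy--Schwarz
inequality $I_n/I_{n-1}$ increases with $n$. Since $I_1/I_0=(2+x^2)/3>x$,
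\be
I_n>xI_{n-1}\qquad(n\ge1)\ .
\label{eq:pos}
\ee
At $x=1/2$ it follows that $\Phi_{1/2}\ge\Phi_{3/2}\ge\Phi_0\ge\ell+1>0$. The coefficient of $U_0$ in
Eq.~(\ref{eq:Theta}) has real part at least $-M/(|M_1|+M)>-1/2$. Therefore, if $c=0$ and the nonzero
$Y_ay_a$ have a common sign,
\be
|\Theta_j|>\frac12\Big|\sum_a\kappa_a(\ell_a+1)\Big|
\label{eq:bound}
\ee
for both helicities, for every $\mt_a>M$ and every complex $M_1$ with $|M_1|>M$.

We can likewise determine when the line is absent. The difference $\Theta_{1/2}-\Theta_{3/2}$ depends
on neither $c$, $\Lambda$ nor $M_1$. By Eq.~(\ref{eq:pos}), it vanishes identically in $M$ at fixed
$x$ only if $\sum_a\kappa_a\mt_a^{-2n}=0$ for all $n\ge1$. These equations form a Vandermonde system
in the distinct sfermion masses, so the $\kappa_a$ must sum to zero at each mass. When they do,
$\Theta_j=\beta c$. The one-loop amplitude thus vanishes identically if and only if
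\be
c=0\qquad{\rm and}\qquad\sum_{a:\ \mt_a=\mt}Y_a\,y_a=0\quad\mbox{for each sfermion mass }\mt\ .
\label{eq:sumrule}
\ee
For a single lepton flavor, the doublet $L$ and the singlet $E$ must have equal couplings and equal
slepton masses. The weaker condition $\sum_aY_ay_a=0$ removes only the dependence on $\Lambda$.

\section{Astrophysical and collider implications}
\label{sect:pheno}

\subsection{Indirect detection}

From now on $M=2m$, so the line lies at $E_\gamma=3M/8$. Unless stated otherwise we set $c=0$, which
means that the messengers leave no kinetic mixing of their own. If $\sum_aY_ay_a\ne0$, a threshold
correction of order $\sum_a\kappa_a$ only rescales $\Lambda$. If the sum vanishes, a nonzero $c$ is
an independent contribution, which can lower the rate only through an accidental cancellation.

Let $R$ be the ratio of $\Gamma_\gamma$ to the three-body width into charged leptons. For heavy
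sleptons, Eqs.~(\ref{eq:G3}), (\ref{eq:G2}) and (\ref{eq:heavy}) give
\be
R=\frac{15\alpha}{2\pi}\,\frac{189}{256\,F(1/2)}\,|\beta|^2\,\frac{\Sigma^2}{\sum_a'y_a^2\rho_a^2}
=0.103\,|\beta|^2\,\frac{\Sigma^2}{\sum_a'y_a^2\rho_a^2}\ ,\qquad
\Sigma=\sum_aY_ay_a(\ell_a+1)\ .
\label{eq:R}
\ee
The primed sum runs over the charged lepton multiplets, and we used $\alpha=1/137$. Higher-order
logarithms, of relative size $g'^2\ell/16\pi^2$ per light multiplet, have not been resummed.

Ref.~\cite{AMSfit} finds that the positron data require a three-body lifetime near $10^{27}$~s, and
quotes a limit of about $10^{29}$~s on the partial lifetime into a line at the relevant energies. We
make no new fit, and use these numbers as the order-of-magnitude requirement
\be
R\lesssim10^{-2}\ .
\label{eq:limit}
\ee

Consider first $n_f$ degenerate flavors of one chirality, with equal couplings. Then
\be
R=0.103\,n_f\,|\beta|^2\,(\ell+1)^2\Big(\frac{\mt}{M}\Big)^4\ .
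\label{eq:Rchiral}
\ee
The value $\sqrt{f_2}\sim10^7$~GeV of Ref.~\cite{CHLM} corresponds to a messenger scale of roughly
$10^{10}$~GeV, so $\ell+1\approx30$. For $M=2$~TeV, $\mt=4$~TeV and a heavy bino, $R$ is of order
$10^3$. This exceeds $\alpha/4\pi$ by six orders of magnitude. The goldstino then decays almost
entirely into $\psi\gamma$ and $\psi Z$, although its only tree-level coupling is to leptons.

Light sleptons or a different bino mass cannot restore Eq.~(\ref{eq:limit}).
Equations~(\ref{eq:Fmax}) and (\ref{eq:bound}) imply, with no expansion in the masses,
\be
R>4.8\times10^{-4}\,n_f\,(\ell+1)^2\Big(\frac{\mt}{M}\Big)^4\ ,
\ee
which is larger than $0.4$ for $\ell+1=30$.

One may instead tune $c$ against the loop, but this cannot cancel both helicities. We have
\be
|\Theta_{1/2}|^2+\tfrac34|\Theta_{3/2}|^2\ \ge\ \tfrac37\,|\Theta_{1/2}-\Theta_{3/2}|^2\ ,
\ee
and $\Phi_{1/2}-\Phi_{3/2}=\rho/16+O(\rho^2)$. For heavy sleptons this leaves
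$R\gtrsim1\times10^{-4}\,n_f$. The earlier estimate is thus close to the smallest value that tuning
can reach.

Next consider equal couplings, $y_L=y_E$, as given to the leptons by the $B-L$ mediation suggested in
Ref.~\cite{CHLM}. We neglect the couplings to quarks. The cutoff cancels, and
$\Sigma=n_f\,y\ln(\mt_L^2/\mt_E^2)$. With $\xi=\ln(\mt_L/\mt_E)$, Eq.~(\ref{eq:R}) becomes
\be
R=0.052\,n_f\,|\beta|^2\Big(\frac{\mt_L^2-\mt_E^2}{M^2}\Big)^2\,
\frac{\xi^2}{\sinh^2\!\xi\,\cosh2\xi}\ .
\label{eq:Rvector}
\ee
The last factor tends to one for a small fractional splitting. The splitting is compared with the
goldstino mass, so raising the common slepton mass does not help. For heavy sleptons
Eq.~(\ref{eq:limit}) requires
\be
|\mt_L^2-\mt_E^2|\lesssim\frac{0.44\,M^2}{|\beta|\sqrt{n_f}}<\frac{0.9\,M^2}{\sqrt{n_f}}\ .
\label{eq:split}
\ee

This is a real restriction on the first sector. Suppose that it gives universal scalar masses and a
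universal gaugino mass $M_{1/2}$ at the unification scale. One-loop running~\cite{Martin}, with
$M_2\approx0.83M_{1/2}$ and $M_1\approx0.46M_{1/2}$ at a few TeV, yields
\be
\mt_L^2-\mt_E^2=\frac32\big(|M_{1/2}|^2-|M_2|^2\big)-\frac3{22}\big(|M_{1/2}|^2-|M_1|^2\big)
\approx1.7\,|M_1|^2\ .
\ee
For sleptons well above the bino this gives
$R\approx0.15\,n_f|\beta|^2|M_1/M|^4\gtrsim0.04\,n_f$. The most favorable bino mass is already in
tension with Eq.~(\ref{eq:limit}), and $|M_1|\ge2M$ gives $R\gtrsim n_f$.

\subsection{Colliders and the relic density}

The partial lifetime that follows from Eqs.~(\ref{eq:G2}) and (\ref{eq:heavy}) is
\be
\tau_\gamma=\frac{2^{17}\pi^4M_P^2}{63\,\alpha\,|\beta|^2\Sigma^2M^3}
\approx\frac{1.1\times10^{11}\ {\rm s}}{|\beta|^2\Sigma^2}\Big(\frac{1\ {\rm TeV}}{M}\Big)^3\ .
\label{eq:tau}
\ee
The same coupling determines the slepton width,
$\Gamma(\tilde\ell\to\ell\zeta)=y^2\mt(1-\rho)^2/16\pi$. For couplings of one chirality we can
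eliminate $y$ in favor of the corresponding proper decay length $L_{\tilde\ell}$,
\be
\tau_\gamma\approx1.2\times10^{25}\ {\rm s}\ \frac{(1-\rho)^2}{|\beta|^2}
\Big(\frac{L_{\tilde\ell}}{1\ {\rm m}}\Big)\Big(\frac{\mt}{1\ {\rm TeV}}\Big)
\Big(\frac{1\ {\rm TeV}}{M}\Big)^3\Big(\frac{30}{n_f(\ell+1)}\Big)^2\ .
\ee
If such a goldstino is the dark matter at the TeV scale, the line limit requires decay lengths of
kilometers. A slepton that is the lightest visible superpartner would then cross the detector as a
stable charged track. The meter-scale kinks discussed in Ref.~\cite{CHLM} require a cancellation in
$U$.

The line also makes the goldstino observable at much smaller couplings. Ref.~\cite{CHLM} found that
the coupling needed for the positron signal overproduces goldstinos unless the reheating temperature
is tuned to a narrow window. For a reheating temperature well above $\mt$, each singlet slepton
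instead gives the freeze-in yield~\cite{Hall}
\be
Y_\zeta\approx\frac{3.3\,M_P\,\Gamma(\tilde\ell\to\ell\zeta)}{g_*^{3/2}\,\mt^2}\ ,
\ee
which does not depend on that temperature. With $g_*\approx107$, the observed density
$MY_\zeta=4.4\times10^{-10}$~GeV corresponds to $n_fy^2(1-\rho)^2\sqrt\rho\approx3\times10^{-24}$.

The smaller coupling goes with a higher messenger scale, so we take $\ell+1=40$. For three singlet
sleptons with $\mt=2M$, Eq.~(\ref{eq:tau}) gives
\be
\tau_\gamma\approx\frac{2\times10^{30}\ {\rm s}}{|\beta|^2}\Big(\frac{1\ {\rm TeV}}{M}\Big)^3\ .
\ee
At $M=2$~TeV this is within a factor of a few of the limit used above, while the three-body lifetime
is several thousand times longer. This last estimate assumes that freeze-in dominates the abundance.
Late decays of the lightest visible superpartner and thermal gravitinos add contributions that depend
on the rest of the spectrum, and we have not evaluated them.

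\section{Conclusions}
\label{sect:concl}

We have computed the two-body and three-body decays of a leptophilic goldstino, treating the gravitino
as a massive spin-3/2 particle. The goldstino behaves as a gaugino that mixes kinetically with the
bino. Its decays into $\psi\gamma$ and $\psi Z$ are given at one loop by
Eqs.~(\ref{eq:G2})--(\ref{eq:In}). Compared with the earlier estimate they are enhanced by
$(m_{\tilde\ell}/m_\zeta)^4$, and in general by the square of a large logarithm.

A coupling to leptons alone therefore does not ensure leptonic decays. If it involves one chirality,
the line is too bright for the positron interpretation at any slepton and bino masses near the TeV
scale, unless the counterterm is tuned. With equal couplings to both chiralities, heavy sleptons must
satisfy Eq.~(\ref{eq:split}). The line disappears at this order under the sum
rule~(\ref{eq:sumrule}), and electroweak symmetry breaking and two-loop effects then set its size. It
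would be useful to compute those effects, and to repeat the cosmic-ray fits with the
distribution~(\ref{eq:dalitz}) and the two-body channels included.

\appendix*

\section{The one-loop amplitude}

We treat one multiplet and drop the label $a$, so that $e$ stands for $g'Y$.

To fix the sign of the bino vertex, write the gravitino coupling as
$\bar\psi_\mu S_L^\mu/\sqrt2M_P+{\rm h.c.}$, with
\be
S_L^\mu=\gamma^\nu\gamma^\mu\chi_L(D_\nu\phi)^*
+c_\lambda\,\gamma^{\rho\sigma}B_{\rho\sigma}\gamma^\mu\lambda_R+\cdots\ ,\qquad
\gamma^{\rho\sigma}=\tfrac12[\gamma^\rho,\gamma^\sigma]\ .
\ee
The bino equation of motion contains $i\slashed\partial\lambda_R=\sqrt2e\chi_L\phi^*$. The
coefficient of $\gamma^{\rho\sigma}B_{\rho\sigma}\chi_L\phi^*$ in $\partial_\mu S_L^\mu$ is therefore
$ie/2-i\sqrt2e\,c_\lambda$, and conservation requires $c_\lambda=1/(2\sqrt2)$. On shell
$\bar\psi_\mu\gamma^{\rho\sigma}\gamma^\mu B_{\rho\sigma}=-4\bar\psi_\mu\gamma_\nu B^{\mu\nu}$, which
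gives the last term of Eq.~(\ref{eq:Lint}).

Let the gauge boson have momentum $q=p-k$ and outgoing polarization vector $\epsilon$. A bino with
wave function $u_\lambda$ gives
\be
i{\cal A}=\frac1{M_P}\,\bar u^\mu(q_\mu\slashed\epsilon-\epsilon_\mu\slashed q)\gamma_5u_\lambda\ .
\label{eq:tree}
\ee

In the irreducible diagrams the gauge boson is emitted from the fermion, from the scalar, or from the
gravitino vertex. The two directions of charge flow give $T_\mu P_R$ and $-T_\mu P_L$. With
$u'=\gamma_5u(p)$, their sum is $i{\cal A}=(\sqrt2y/M_P)\,\bar u^\mu T_\mu u'$, where
\begin{align}
T_\mu=ie\int\!\frac{d^dl}{(2\pi)^d}\Bigg\{&
\frac{l_\mu(\slashed k-\slashed l)\slashed\epsilon(\slashed p-\slashed l)}{(k-l)^2(p-l)^2(l^2-\mt^2)}
+\frac{2\,l_\mu\slashed l\ (p-l)\cdot\epsilon}{l^2[(p-l)^2-\mt^2][(k-l)^2-\mt^2]}\nonumber\\
&+\frac{\epsilon_\mu\slashed l}{l^2[(p-l)^2-\mt^2]}\Bigg\}\ .
\end{align}

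Give the fermion propagators the total Feynman weight $t$, and the scalar propagators $z=1-t$. Divide
the weight of the two propagators adjacent to the gauge vertex in the ratio $w:(1-w)$, with $w$ on the
one containing $p$. Define
\be
\delta=M^2-m^2\ ,\qquad K=k+wq\ ,\qquad\sigma=K^2=m^2+w\delta\ .
\ee
The first two integrals have the measures $t\,dt\,dw$ and $z\,dt\,dw$, and are centered by the shifts
$l\to l+tK$ and $l\to l+zK$. Both then have the denominator $(l^2-\Delta)^3$, with
$\Delta=z(\mt^2-t\sigma)$.

After minimal subtraction let $L=\ln(\Lambda^2/\Delta)$, and let $L_M$ be its value at $\sigma=M^2$.
Using $\bar u^\mu\gamma_\mu=\bar u^\mu k_\mu=0$, we find
\begin{align}
\frac{16\pi^2}{e}T_\mu=\int_0^1\!dt\,dw\,\Big\{&
L\big[\epsilon_\mu(z\slashed K-tw\slashed q)+w(2t^2+z^2)q_\mu\slashed\epsilon\big]
-wt^2q_\mu\slashed\epsilon\nonumber\\
&+\frac{wq_\mu}{\Delta}\big[t^2\slashed k_1\slashed\epsilon\slashed k_2
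+2tz^3(p\cdot\epsilon)\slashed K\big]\Big\}
-\epsilon_\mu\slashed p\int_0^1\!dt\,zL_M\ ,
\end{align}
where $k_1=zk-twq$ and $k_2=zp+t(1-w)q$. The term $-wt^2q_\mu\slashed\epsilon$ comes from
$\gamma^\alpha\slashed\epsilon\gamma_\alpha=(2-d)\slashed\epsilon$ multiplying the pole.

The spinors obey $\bar u^\mu\slashed k=m\bar u^\mu$ and $\slashed pu'=-Mu'$. Between them,
\be
\slashed K\to\nu\equiv(1-w)m-wM\ ,\quad\slashed q\to-(M+m)\ ,\quad
\slashed k_1\slashed\epsilon\slashed k_2\to z(t\sigma-mM)\slashed\epsilon-2zt\nu\,p\cdot\epsilon\ .
\ee
Hence $16\pi^2T_\mu/e=G\,q_\mu\slashed\epsilon+H\,q_\mu\,p\cdot\epsilon+E\,\epsilon_\mu$, with
\begin{align}
G&=\int dt\,dw\ w\Big[(2t^2+z^2)L-t^2+\frac{t^2(t\sigma-mM)}{\mt^2-t\sigma}\Big]\ ,\nonumber\\
H&=2\int dt\,dw\ \frac{w\,\nu\,t(1-2t)}{\mt^2-t\sigma}\ ,\\
E&=\int dt\,dw\ L\,\big[z\nu+tw(M+m)\big]+M\int dt\,zL_M\ .\nonumber
\end{align}

Define $h=(m-M)H/2$, and note that $(m-M)\nu=\sigma-mM$. Integration by parts in $w$ gives the two
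identities
\be
(n+2)I_n=1+nx^2I_{n-1}\ ,\qquad\int_0^1dw\,(\sigma/M^2)^n=1-n(1-x^2)I_{n-1}\ .
\label{eq:rec}
\ee
Now expand $L=\ell-\ln z+\sum_{n\ge1}(t\sigma/\mt^2)^n/n$. The $t$ integrals are elementary, and with
the second identity we obtain
\begin{align}
G&=\frac{\ell+1}2+\sum_{n\ge1}g_n\rho^n\Big[\Big(n+2+\frac2n\Big)I_n-(n+1)xI_{n-1}\Big]\ ,\nonumber\\
h&=-\sum_{n\ge1}n\,g_n\rho^n\big[I_n-xI_{n-1}\big]\ ,\label{eq:series}\\
\frac{E}{M+m}&=\frac{\ell+1}2+\sum_{n\ge1}g_n\rho^n\Big[\frac1n+I_n-x(1-x)I_{n-1}\Big]\ .\nonumber
\end{align}
The first identity in Eq.~(\ref{eq:rec}) shows that $E=(M+m)(G+h)$ at every order. This is precisely
the condition that the amplitude vanish for $\epsilon\to q$.

To project on helicities, work in the rest frame of $\zeta$ with circular polarization, so that
$p\cdot\epsilon=\epsilon^2=0$. For gravitino helicity $\pm3/2$ we have $\bar u\cdot q=0$, and only
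$E$ contributes.

For helicity $\pm1/2$, resolve $\bar u^\mu\gamma_\mu=0$ along $\epsilon$, $\epsilon^*$ and
$\hat q=q-\delta\,k/2m^2$. Multiplying by $\slashed\epsilon$ on the right gives
\be
(\bar u\cdot q)\,\slashed{\hat q}\,\slashed\epsilon/\hat q^2
=(\bar u\cdot\epsilon)\,\slashed\epsilon^*\slashed\epsilon=-2\,(\bar u\cdot\epsilon)\ .
\ee
The last step holds because $-\slashed\epsilon^*\slashed\epsilon/2$ projects on the spin state
carried by $\bar u\cdot\epsilon$. It follows that
$(\bar u\cdot q)\slashed\epsilon=(\bar u\cdot\epsilon)(2\slashed q-\delta/m)$, and so
\be
\frac{16\pi^2}{e}\,\bar u^\mu T_\mu u'=(M+m)\,(\bar u\cdot\epsilon)u'\times
\begin{cases}G+h\ ,&j=3/2\ ,\\ -(G-xh)/x\ ,&j=1/2\ .\end{cases}
\ee
The modulus of $(\bar u\cdot\epsilon)u'$ is $M-m$ times a Clebsch--Gordan coefficient, equal to $1$
for $j=3/2$ and $1/\sqrt3$ for $j=1/2$. The structure in Eq.~(\ref{eq:tree}) is the case $G=1$,
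$h=0$. The irreducible diagrams therefore act as a bino component $\kappa\Phi_j$, with
\be
\Phi_{3/2}=2(G+h)\ ,\qquad\Phi_{1/2}=2(G-xh)\ .
\ee
Inserting Eq.~(\ref{eq:series}) gives the last two lines of Eq.~(\ref{eq:Phi}).

It remains to add the bino exchange. The $\chi$--$\phi$ self-energy and Eq.~(\ref{eq:anom})
contribute, at $p^2=M^2$,
\be
{\cal L}_{\rm eff}=\frac1{64\pi^2}\,\bar N\Big[2\slashed p\int_0^1dt\,zL_M+m\Big]N\ .
\ee
The $\lambda$--$\zeta$ cross term, summed over multiplets and combined with the counterterm, is
$MU_0\,\bar\lambda\zeta$ for on-shell $\zeta$. Here $\Phi_0=2\int dt\,zL_M+x$, which is the first line
of Eq.~(\ref{eq:Phi}). Writing $u_\lambda=(bP_L+b^*P_R)u$, the bino equation of motion becomes
\be
M_1b-Mb^*=MU_0\ ,\qquad{\rm so}\qquad b=\frac{M(M_1^*+M)}{|M_1|^2-M^2}\,U_0\ .
\label{eq:b}
\ee
If $\omega\neq0$, the right-hand side of the first equation gains the term $\omega D/\sqrt2$. In the
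single-sector check of Sec.~\ref{sect:decay} this term equals $-M_1U$, and the solution is $b=-U$.

The real part of $b$ adds directly to $U_j$. The imaginary part multiplies the same structure with $u$
in place of $u'$. Its helicity amplitudes follow from $M\to-M$; they have the same moduli and are
relatively imaginary. With $\Theta_j=U_j+b$ we therefore have
\be
|{\cal A}_{\pm3/2}|=\frac{\delta}{M_P}\,|\Theta_{3/2}|\ ,\qquad
|{\cal A}_{\pm1/2}|=\frac{\delta}{\sqrt3\,xM_P}\,|\Theta_{1/2}|\ .
\ee
The width into $\psi B$ is $(1-x^2)(|{\cal A}_{3/2}|^2+|{\cal A}_{1/2}|^2)/16\pi M$. Using
$f^2=3m^2M_P^2$ and projecting $B_\mu$ on the photon gives Eq.~(\ref{eq:G2}).

\end{document}
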